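\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{Cor}[T]{Corollary}
\newtheorem{TL}[T]{Lemma}
\newtheorem{Prop}[T]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[T]{Remark}
\newtheorem{example}[T]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\calo}{\mathcal O}
\newcommand{\dst}{\delta_{\mathrm{st}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rk}{rk}

\title{Discriminants, differents and stable reduction\\ of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
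\maketitle

\begin{abstract}
We extend Eriksson's discriminant-different formula from hyperplane sections to zero loci of vector bundles, flat or not, over any discrete valuation ring. For curves we compute the different on a semistable model and obtain a sharp estimate. If a complete intersection curve is given by arbitrary integral equations, the order of their discriminant lies between $\dst+4\lambda$ and $\dst+12\lambda$, where $\dst$ counts the nodes of the semistable reduction and $\lambda$ is the colength of a lattice of differentials. This holds in every residue characteristic, and both constants are optimal in each codimension greater than one. Bounds for Artin conductors follow.
\end{abstract}

\tableofcontents

\section{Introduction}

A discriminant is designed to detect whether a system of equations is singular. Over a discrete valuation ring one would also like its order to say how bad the reduction is. The standard example is a Weierstrass equation. If the residue field is algebraically closed, the formula of Ogg and Saito (\cite{Ogg}, \cite{Saito}) reads
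\begin{equation}\label{eq:ogg}
\ord\Delta=(f+m-1)+12\nu .
\end{equation}
Here $f$ is the conductor exponent, $m$ is the number of components of the special fiber of the minimal regular model, and $\nu$ is the colength of the N\'eron differentials in the lattice spanned by the differential of the equation. The first term depends only on the curve, and the second measures how far the equation is from being minimal.

Throughout, $R$ is a discrete valuation ring with spectrum $S$, fraction field $K$, residue field $k$ and uniformizer $\pi$. Let $X\to S$ be a flat projective local complete intersection of relative dimension $n$ with smooth generic fiber. Its \emph{different} is the degree of Bloch's localized Chern class,
$$\delta(X)=\deg\big(c_{n+1}^{X_k}(\Omega_{X/S})\cap[X]\big).$$
The discriminant-different formula of Eriksson \cite[Theorems 1.1 and 1.3]{Eriksson} identifies this number with the order of a discriminant in two cases: hyperplane sections of a smooth variety defined over a subfield of $R$, and hypersurfaces in projective space. For regular $X$ the different is related to the Artin conductor by Bloch's formula (\cite{Bloch}, \cite{KS}, and \cite{BP} for hypersurfaces). For a normal model of a curve, Eriksson shows that each singular point adds $12p_g+\Gamma^2$ to the different of a desingularization, where $p_g$ is the geometric genus and $\Gamma$ the discrepancy. The two summands have opposite signs, so his formula by itself gives no lower bound for the discriminant.

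In this article we extend the formula to any codimension, and for curves we prove a sharp lower bound without assuming normality or flatness.

The setting is as follows. Let $P\to S$ be smooth and projective, with geometrically connected fibers of dimension $n+c$. Let $E$ be a vector bundle of rank $c\geq1$ on $P$, and let $V$ be a finite free $R$-module of sections which generates the bundle of relative first jets of $E$. Write $B$ for the affine space over $S$ attached to $V$. The universal zero scheme $\mc X$ carries a derivative $E^\vee\to\Omega_{P/S}$, whose maximal minors define a subscheme $\Sigma$:
$$\xymatrix{\Sigma\ar[r]\ar[rd]_{\varphi}&\mc X\ar[r]\ar[d]&P\times_SB\ar[ld]\\ &B.}$$
The cycle $\varphi_*[\Sigma]$ is a divisor on $B$, possibly zero. We call its equation $D$ the \emph{discriminant}; it is unique up to $R^*$. The zero scheme $X$ of a section $s\in V$ carries the complex $L=[E^\vee|_X\to\Omega_{P/S}|_X]$ and the localized top Chern class $[X]^{\vir}$ of $s$. If $X_K$ is smooth of dimension $n$, we put
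$$\delta(s)=\deg\big(c_{n+1}^{X_k}(L)\cap[X]^{\vir}\big).$$
This is $\delta(X)$ when $X$ is flat over $S$.

\begin{T}[Discriminant-different formula]\label{thm:dd}
For every $s\in V$ such that $X_K$ is smooth of dimension $n$,
$$\ord D(s)=\delta(s).$$
\end{T}

The proof rests on the same principle as Eriksson's, namely that localized Chern classes commute with restriction to $S$. The main work of the article is to evaluate the right hand side when $n=1$.

Let $C$ be a smooth projective geometrically connected curve of genus $g\geq1$ over $K$. Over a suitable extension $R'$ of $R$, the minimal regular model $Y_0$ of $C$ is semistable. We normalize valuations so that $\ord\pi=1$, and write $\pi^t$ for any element of order $t$. The \emph{stable discriminant} $\dst(C)$ is the number of nodes of the special fiber of $Y_0$, divided by the ramification index of $R'/R$. For a flat local complete intersection model $X$ of $C$, we define $\kappa(X)$ by comparing Deligne brackets:
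$$\langle\omega_{Y_0},\omega_{Y_0}\rangle=\pi^{\kappa(X)}\,\langle\omega_X,\omega_X\rangle\otimes R'.$$

\begin{T}\label{thm:lci}
Let $X$ be a flat local complete intersection model of $C$, embedded in a smooth projective $S$-scheme with normal bundle ample on $X_k$. Then
$$\delta(X)\geq\dst(C)+\tfrac12\kappa(X).$$
If $\omega_X$ is nef on $X_k$, then $\kappa(X)\geq0$.
\end{T}

The ampleness hypothesis holds for the flat zero loci of Theorem \ref{thm:dd}, since a bundle whose first jets are generated by its sections is ample. It also holds whenever $X_k$ is reduced, since the normal bundle in a projective space, twisted by $\calo(-1)$, is then generically generated by sections.

Now suppose that $C\subseteq\bb P^N_K$ is cut out by forms $F=(F_1,\dots,F_c)$ with coefficients in $R$, of degrees $d_1,\dots,d_c$, where $N=c+1$. Put $e=\sum d_i-N-1\geq0$, and let $\Delta(F)$ be the classical integral discriminant. By adjunction, the degree $e$ part of the Koszul complex of $F$ becomes, over $K$, a resolution of $H^0(C,\omega_C)$. Its monomial bases thus determine a generator $\eta_F$ of $\det H^0(C,\omega_C)$, up to sign. We define $\lambda(F)$ by
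$$\det H^0(Y_0,\omega_{Y_0})=\pi^{\lambda(F)}R'\eta_F .$$
If $F$ defines a flat model $X$, this is the normalized colength of $H^0(Y_0,\omega_{Y_0})$ in $H^0(X,\omega_X)\otimes R'$. Our main result is the following counterpart of \eqref{eq:ogg}.

\begin{T}\label{thm:ci}
For arbitrary integral equations $F$ of $C$ we have $\lambda(F)\geq0$ and
$$\dst(C)+4\lambda(F)\ \leq\ \ord\Delta(F)\ \leq\ \dst(C)+12\lambda(F).$$
For each $c\geq2$, the numbers $4$ and $12$ are the best constants independent of the degrees. If $g\geq2$, then $\ord\Delta(F)=\dst(C)$ if and only if $F$ defines a stable curve over $R$.
\end{T}

Write $\Art(C)$ for the Artin conductor of the minimal regular model over $R$, so that $-\Art(C)=f+m-1$ (cf. \cite{Liu-conductor}).

\begin{Cor}\label{cor:art}
Suppose that $R$ is complete and $k$ algebraically closed. Let $\mathfrak d$ be the different of a finite separable extension of $K$ over which $C$ has semistable reduction. Then
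$$-\Art(C)\leq\ord\Delta(F)+8g\ord\mathfrak d\qquad\text{and}\qquad-\Art(C)\leq3\ord\Delta(F)-2\dst(C).$$
\end{Cor}

The error term $8g\ord\mathfrak d$ vanishes for semistable reduction and is less than $8g$ for tame reduction. One would like to have $-\Art(C)\leq\ord\Delta(F)$ for every reduction type, and we do not prove this. Inequalities of that form are due to Liu in genus two \cite{Liu-conductor}, to Obus and Srinivasan for hyperelliptic curves in odd residue characteristic \cite{OS}, and to Obus, Srinivasan and Stewart for tame cyclic covers of the line \cite{OSS}. A related question of Sutherland on plane curves is recorded in \cite{BKSW}, and Poonen and Stoll \cite{PS} bound the discriminant of a hypersurface in terms of its special fiber. These works all concern a single equation.

When $X$ is normal with desingularization $Y_0$, Eriksson's formula turns Theorem \ref{thm:lci} into $8p_g+\Gamma^2\geq0$, summed over the singular points. Over $\bb C$ this is a form of Durfee's conjecture on the signature. It was proved for hypersurface singularities by Koll\'ar and N\'emethi \cite{KN}, and for complete intersections by Enokizono \cite{Enokizono}, with a better constant depending on the embedding dimension. Our argument is different and applies in all characteristics. Example \ref{ex:sharp} shows that no such improvement of the constant survives for non-normal models in codimension at least two.

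Theorem \ref{thm:dd} is proved in Section 2. In Section 3 we express the different on a semistable model and show that, on average, each node contributes at least one to $\delta-\kappa/2$. Section 4 applies this to complete intersections, using some facts about universal forms which are proved in the appendix.

\section{Discriminants and differents of zero loci}

We use intersection theory for schemes of finite type over $S$, as in \cite[\S20.1]{Fulton}. Let $L=[L_1\to L_0]$ be a map of vector bundles on such a scheme $Y$, and put $n=\rk L_0-\rk L_1$. Suppose that the map identifies $L_1$ with a subbundle outside a closed subset $T$. For $i>n$, the localized Chern classes $c_i^T(L)$ have the following properties (\cite[\S1]{Bloch}, \cite[\S2.3]{KS}).

\begin{itemize}
\item[(a)] They are bivariant classes for $T\to Y$, so they commute with proper push-forward, flat pull-back and refined Gysin maps. They depend only on the quasi-isomorphism class of $L$, are compatible with enlarging $T$, and equal $c_i(L_0-L_1)$ when $T=Y$.
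\item[(b)] If $L_1=\calo_Y$, then $c^T_{n+1}(L)$ is the localized top Chern class of the corresponding section of $L_0$.
\item[(c)] If $L_1$ maps into a subbundle $L'\subseteq L_0$ of the same rank, then
$$c^T_{n+1}(L)=\sum_{i\geq1}c_i^T([L_1\to L'])\,c_{n+1-i}(L_0/L').$$
\end{itemize}

Let $r=\rk V$, and let $\mc L$ be the complex $[E^\vee\to\Omega_{P/S}]$ on $\mc X$.

\begin{TL}\label{lem:sigma}
The scheme $\Sigma$ is integral and flat over $S$, with fibers of dimension $r-1$, and $c_{n+1}^\Sigma(\mc L)\cap[\mc X]=[\Sigma]$.
\end{TL}

\begin{proof}
Since $V$ generates the first jets, $\mc X$ is a vector bundle of rank $r-c$ over $P$, and differentiation maps it onto the vector bundle $\mc Hom(E^\vee,\Omega_{P/S})$. Locally, $\Sigma$ is therefore the inverse image of the scheme of $(n+c)\times c$ matrices of rank less than $c$. That scheme is flat over the base, with geometrically integral fibers of codimension $n+1$. This gives the first assertion.

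The class $c_{n+1}^\Sigma(\mc L)\cap[\mc X]$ is a multiple of $[\Sigma]$, and we compute it near the generic point. There a minor of size $c-1$ is invertible. Row and column operations make $\mc L$ quasi-isomorphic to a complex $[\calo\to\calo^{n+1}]$ whose entries generate the ideal of $\Sigma$. They form a regular sequence, so the multiple is one by (b).
\end{proof}

In particular $\varphi_*[\Sigma]$ is a divisor without vertical components, and $D$ is a primitive polynomial.

\begin{proof}[Proof of Theorem \ref{thm:dd}]
The element $s$ is a section $\sigma:S\to B$ of a smooth morphism, hence a regular embedding. The class $[\mc X]$ is the localized top Chern class of the universal section on $P\times_SB$. Since refined Gysin maps commute with each other, $\sigma^![\mc X]=[X]^{\vir}$. By (a) and Lemma \ref{lem:sigma},
$$\sigma^![\Sigma]=c_{n+1}^{\Sigma\times_BS}(L)\cap[X]^{\vir}.$$
As $X_K$ is smooth of dimension $n$, the set $\sigma^{-1}(\varphi(\Sigma))$ is empty or consists of the closed point of $S$. We push forward to this set and take degrees. The right hand side gives $\delta(s)$. The left hand side gives the degree of $\sigma^!\varphi_*[\Sigma]=\sigma^![\divi D]$. This is $\ord D(s)$, because $\sigma^!$ commutes with intersection by a Cartier divisor.
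\end{proof}

\begin{remark}
Suppose that $P$ comes from a smooth projective variety over a subfield of $R$, that $E=\calo(1)$, and that $V$ consists of the linear forms. If the dual variety is a hypersurface with reduced equation $\Delta_P$, then $D=\Delta_P^{\deg\varphi}$, and we obtain
$$\delta(s)=\deg\varphi\cdot\ord\Delta_P(s).$$
This is \cite[Theorem 1.1]{Eriksson}. In the version cited, the factor $\deg\varphi$ is printed on the other side. The form above agrees with \cite[Theorem 2.1]{Eriksson} and with the example of binary quadratic forms in characteristic two, where $b^2-4ac=b^2$. If the dual variety is not a hypersurface, then $D=1$, and every generically smooth hyperplane section has different zero.
\end{remark}

\section{Families of curves and the stable discriminant}\label{sec:curves}

In this section $P$ is smooth and projective of relative dimension $c+1$, and $X\subseteq P$ is a closed subscheme with generic fiber $C$, of genus $g\geq1$. We assume that $X$ is either a flat local complete intersection with normal bundle $E$, or the zero scheme of a section of a bundle $E$ of rank $c$. In both cases we have the complex $L=[E^\vee\to\Omega_{P/S}]$ on $X$, and we put $\omega_X=\det L$. Let $\overline C$ be the closure of $C$, and set
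$$\bar\delta=\deg\big(c_2^{X_k}(L)\cap[\overline C]\big).$$
If $X$ is flat, then $\bar\delta=\delta(X)$.

An extension of $R$ multiplies $\bar\delta$, $\dst$ and $\kappa$ by the ramification index. We may thus assume that $R$ is complete and $k$ algebraically closed, and we may make further finite extensions. The quotient $\Omega_{P/S}|_C\to\omega_C$ lifts $C$ to $\bb P(\Omega_{P/S})$. After an extension, the closure of this lift is dominated by a semistable model \cite{Liu-stable}. After another ramified extension and resolution of the nodes, we obtain a regular model $Y$ whose special fiber is reduced, with smooth components meeting transversally. It comes with a morphism $u:Y\to\overline C$ and an exact sequence of vector bundles
$$0\to\mc N^\vee\to u^*\Omega_{P/S}\to Q\to0,$$
where $Q$ is the image of $u^*\Omega_{P/S}$ in $\omega_Y=\omega_{Y/S}$.

Since $Y_k$ is reduced, $Y$ is obtained from the minimal model $Y_0$ by successively blowing up smooth points of the special fiber. So the dual graph $G$ of $Y_k$ consists of the dual graph $G_0$ of $(Y_0)_k$ with trees attached, and $\dst(C)$ is the number of edges of $G_0$. We write $Y_v$ for the component belonging to a vertex $v$, and call it \emph{contracted} if $u(Y_v)$ is a point. The pull-back $\omega_0\subseteq\omega_Y$ of $\omega_{Y_0}$ is nef on $Y_k$.

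The map $u^*E^\vee\to u^*\Omega_{P/S}$ factors through $\mc N^\vee$. Its transpose $\mc N\to u^*E$ is an isomorphism over $C$. Let $M$ be its cokernel, and $J=\sum j_vY_v\geq0$ the divisor of its determinant. Define vertical divisors $A=\sum a_vY_v$ and $Z=\sum z_vY_v$ by
$$Q=\omega_0(-A),\qquad u^*\omega_X=\omega_0(Z),$$
using the identifications of these line bundles with $\omega_C$ over $K$. Taking determinants gives $u^*\omega_X=Q(J)$, so that
$$J=A+Z.$$
Finally, put
$$\bar\kappa=2\,\omega_0\cdot Z+Z^2=2\,u^*\omega_X\cdot Z-Z^2 .$$
Then $\langle\omega_0,\omega_0\rangle=\pi^{\bar\kappa}\langle u^*\omega_X,u^*\omega_X\rangle$. In particular $\bar\kappa=\kappa(X)$ if $X$ is flat.

\begin{TL}\label{lem:Z}
The divisor $Z$ is effective. If $\omega_X$ is nef on $X_k$, then $\bar\kappa\geq0$.
\end{TL}

\begin{proof}
Locally on $P$, the scheme $X$ is given by $c$ equations, whose Koszul complex $\Kos$ maps to $Ru_*\calo_Y$. Grothendieck duality gives a morphism
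\begin{equation}\label{eq:trace}
Ru_*\omega_Y\to\Kos\otimes\,\omega_{P/S}\otimes\det E ,
\end{equation}
which over $K$ is the adjunction isomorphism, up to sign. We thus get a map $u_*\omega_Y\to\omega_X$. If $Y_v$ is not contracted, then $u$ is finite over the generic point of $u(Y_v)$. At the generic point of $Y_v$ we therefore have
\begin{equation}\label{eq:chain}
\omega_0\subseteq\omega_Y\subseteq u^*\omega_X,
\end{equation}
so $z_v\geq0$. If $Y_v$ is contracted, then summing over the edges at $v$ gives
$$\sum_{vw}(z_w-z_v)=Z\cdot Y_v=-\omega_0\cdot Y_v\leq0.$$
A negative minimum of $z$ would therefore spread to all neighboring vertices, and so to all of $G$. This is impossible, since some component is not contracted. The last assertion follows from $Z^2\leq0$.
\end{proof}

For a coherent sheaf $\mc F$ on $Y$ supported on $Y_k$, with associated one-cycle $[\mc F]$, set
$$\ch(\mc F)=\chi(\mc F)+\tfrac12\,\omega_Y\cdot[\mc F],$$
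where $\chi$ is computed with lengths over $R$. This is the degree of the second localized Chern character of $\mc F$. Indeed,<br>both numbers are additive, both equal $1$ for a closed point, and both equal $-Y_v^2/2$ for $\calo_{Y_v}$.

\begin{Prop}\label{prop:formula}
We have
$$\bar\delta=\tfrac12\bar\kappa+\omega_0\cdot A-\tfrac12A^2+\ch(M).$$
\end{Prop}

\begin{proof}
By (a), we can compute $\bar\delta$ on $Y$. The complex $[u^*E^\vee\to\mc N^\vee]$ resolves $M^*=\mc Ext^1(M,\calo_Y)$ and has first localized Chern class $J$. From (c) and the identity $c_2=\frac12c_1^2-\ch_2$ we get
$$\bar\delta=Q\cdot J+\tfrac12J^2-\ch(M^*).$$
By duality $\chi(M^*\otimes\omega_Y)=-\chi(M)$, which says that $\ch(M^*)=-\ch(M)$. Moreover,
$$Q\cdot J+\tfrac12J^2=(\omega_0-A)\cdot(A+Z)+\tfrac12(A+Z)^2=\tfrac12\bar\kappa+\omega_0\cdot A-\tfrac12A^2.\qedhere$$
\end{proof}

Since $Y_k$ is reduced, $-A^2=\sum(a_v-a_w)^2$, the sum being over the edges of $G$. The function $v\mapsto a_v$ is a relative of the different function of Cohen, Temkin and Trushin \cite{CTT}. The next lemma expresses the fact that an exact form has no residue.

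\begin{TL}\label{lem:residue}
We have $a_v\geq0$ for every vertex of $G_0$, and $a_v\neq a_w$ for every edge $vw$ of $G_0$.
\end{TL}

\begin{proof}
The map $Y\to Y_0$ is an isomorphism over the generic points and the nodes of $(Y_0)_k$. There $Q\subseteq\omega_Y=\omega_0$, which gives the first assertion.

At a node, the completed local ring is $R[[x,y]]/(xy-\pi)$, and $dx/x$ generates $\omega_0$. The invertible sheaf $Q$ is locally generated by differentials of functions, hence at the node by a single differential $dh$. This means that
$$(x\partial_x-y\partial_y)h=\epsilon\,x^{a_v}y^{a_w}$$
for a unit $\epsilon$. Every element of the completed ring has a unique expansion $c_0+\sum_{i>0}(c_ix^i+c_{-i}y^i)$ with coefficients in $R$. On the left hand side $c_0=0$. If $a_v=a_w$, then on the right hand side $c_0$ is a unit times $\pi^{a_v}$, a contradiction.
\end{proof}

Let $\mc R$ be the set of vertices $v$ such that $Y_v$ is rational and not contracted.

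\begin{TL}\label{lem:ch}
If $E$ is ample on $X_k$, then
$$\ch(M)\geq\frac12\sum_{vw\in G}|j_v-j_w|+\sum_{v\in\mc R}j_v .$$
\end{TL}

\begin{proof}
Let $\mc F$ be a quotient of $u^*E|_{Y_k}$. Let $\mc F_v$ be its restriction to $Y_v$ modulo torsion, and $r_v$ the rank of $\mc F_v$. The bundle $\mc F_v$ is a quotient of a trivial bundle if $Y_v$ is contracted, and of an ample bundle otherwise. So $\deg\mc F_v\geq0$ always, and $\deg\mc F_v\geq r_v$ for $v\in\mc R$.

The map $\mc F\to\bigoplus\mc F_v$ has kernel of finite length and cokernel supported at the nodes. At the node $vw$, the cokernel is a quotient both of $\mc F_v$ and of $\mc F_w$. It is thus killed by the maximal ideal, and has dimension at most $\min(r_v,r_w)$. If $g_v$ is the genus of $Y_v$, it follows that
$$\chi(\mc F)\geq\sum_v\big(\deg\mc F_v+r_v(1-g_v)\big)-\sum_{vw}\min(r_v,r_w).$$
By adjunction,
$$\tfrac12\,\omega_Y\cdot[\mc F]=\sum_vr_v(g_v-1)+\tfrac12\sum_{vw}(r_v+r_w).$$
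Adding these, we find
$$\ch(\mc F)\geq\sum_{v\in\mc R}r_v+\frac12\sum_{vw}|r_v-r_w| .$$
Apply this to the sheaves $\pi^iM/\pi^{i+1}M$. Their ranks on $Y_v$ add up to $j_v$, so the lemma follows from the triangle inequality.
\end{proof}

\begin{Prop}\label{prop:main}
If $E$ is ample on $X_k$, then $\bar\delta\geq\dst(C)+\frac12\bar\kappa$.
\end{Prop}

\begin{proof}
For an edge $\varepsilon=vw$ of $G$, put
$$\alpha_\varepsilon=|a_v-a_w|,\qquad\beta_\varepsilon=|j_v-j_w|,\qquad W_\varepsilon=\tfrac12(\alpha_\varepsilon^2+\beta_\varepsilon).$$
By Proposition \ref{prop:formula} and Lemma \ref{lem:ch},
\begin{equation}\label{eq:start}
\bar\delta-\tfrac12\bar\kappa\ \geq\ \sum_{v\in G_0}a_v\,\omega_0\cdot Y_v+\sum_{\varepsilon\in G}W_\varepsilon+\sum_{v\in\mc R}j_v .
\end{equation}

\emph{Step 1: the trees.} For $v\in G_0$, let $T_v$ be the tree formed by $v$ and the trees attached at $v$. Call $v$ \emph{visible} if $T_v$ contains a vertex $t\in\mc R$. In that case, follow the path from $v$ to $t$ and use $\alpha_\varepsilon^2\geq\alpha_\varepsilon$. The terms of the last two sums in \eqref{eq:start} which belong to $T_v$ add up to at least
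$$\tfrac12(a_v-a_t)+\tfrac12(j_v-j_t)+j_t=a_v+\tfrac12(z_v+z_t)\geq a_v,$$
by Lemma \ref{lem:Z}. Put $b_v=\omega_0\cdot Y_v+1$ if $v$ is visible, and $b_v=\omega_0\cdot Y_v$ otherwise. It now suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{v\in G_0}a_vb_v+\sum_{\varepsilon\in G_0}(W_\varepsilon-1)\geq0 .
\end{equation}

\emph{Step 2: level sets.} By Lemma \ref{lem:residue}, every edge of $G_0$ has $\alpha_\varepsilon\geq1$. Call it \emph{light} if $(\alpha_\varepsilon,\beta_\varepsilon)=(1,0)$, and \emph{heavy} if $\beta_\varepsilon=\alpha_\varepsilon+1$. Then $W_\varepsilon-1$ equals $-\frac12$ for a light edge, is at least $\alpha_\varepsilon/2$ for a heavy edge, and is non-negative for all other edges.

Consider the pairs $(i,U)$, where $i\geq1$ is an integer and $U$ is a connected component of the subgraph of $G_0$ induced on the vertices with $a_v\geq i$. Since all $a_v\geq0$, a vertex $v$ belongs to $U$ for exactly $a_v$ pairs, and an edge $\varepsilon$ leaves $U$ for exactly $\alpha_\varepsilon$ pairs. Hence \eqref{eq:goal} follows by summation if, for every pair,
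\begin{equation}\label{eq:level}
\sum_{v\in U}b_v\ \geq\ \tfrac12\#\{\text{light edges leaving }U\}-\tfrac12\#\{\text{heavy edges leaving }U\}.
\end{equation}

\emph{Step 3: proof of \eqref{eq:level}.} Let $p$ be the arithmetic genus of $\bigcup_{v\in U}Y_v$, and $q$ the number of edges of $G_0$ leaving $U$. Then
$$\sum_{v\in U}\omega_0\cdot Y_v=2p-2+q\geq0.$$
If $p\geq1$ or $q\geq4$, this is at least $q/2$, and we are done. So suppose that $p=0$ and $q\in\{2,3\}$. If $U$ has a visible vertex, then $\sum_{v\in U}b_v\geq q-1\geq q/2$, and we are again done.

In the remaining case, the components belonging to the trees $T_v$, for $v\in U$, are rational and not in $\mc R$. So they are all contracted, and $u^*\omega_X=\omega_0(Z)$ has degree zero on their union. Summing over the edges $vw$ of $G_0$ with $v\in U$ and $w\notin U$, this says that
$$0=q-2+\sum_{vw}(z_w-z_v)=q-2+\sum_{vw}(\alpha_{vw}+j_w-j_v).$$
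A light edge contributes $1$ to the last sum. If $q=3$, at most two edges are therefore light, while the left hand side of \eqref{eq:level} is $1$. If $q=2$ and one edge is light, then the other contributes $-1$, so it is heavy. In both cases \eqref{eq:level} holds.
\end{proof}

Theorem \ref{thm:lci} is the flat case of Proposition \ref{prop:main} and Lemma \ref{lem:Z}.

\section{Case of complete intersections}

Let $P=\bb P^N_S$ and $E=\bigoplus\calo(d_i)$, and let $X$ be the scheme $F=0$. Then $\omega_X=\calo(e)$. We keep the notation of Section \ref{sec:curves}, extending $R$ as there, and write $H$ for the hyperplane class.

The classes $[X]^{\vir}$ and $[\overline C]$ agree over $K$, so that
$$[X]^{\vir}=[\overline C]+\Xi$$
for a two-dimensional cycle $\Xi$ on $X_k$. By Lemma \ref{lem:res} we have $\deg\Xi\geq0$, with equality only if $X_k$ is a curve. We put
$$\kappa(F)=\bar\kappa+e^2\deg\Xi .$$
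Proposition \ref{prop:noether} then gives the following form of Noether's formula:
\begin{equation}\label{eq:noether}
\ord\Delta(F)=\dst(C)+12\lambda(F)-\kappa(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
The Euler sequence gives $c_2(L)=\gamma H^2$, where
$$\gamma=\tfrac12\Big(e^2+\sum d_i^2-N-1\Big).$$
Since $\sum d_i^2\geq\sum d_i\geq N+1$, we have $\gamma\geq e^2/2$. By Theorem \ref{thm:dd}, Lemma \ref{lem:integral} and Proposition \ref{prop:main},
$$\ord\Delta(F)=\bar\delta+\gamma\deg\Xi\geq\dst(C)+\tfrac12\kappa(F).$$
Also $\kappa(F)\geq0$, by Lemma \ref{lem:Z}. Put $t=\ord\Delta(F)-\dst(C)$. We have shown that $0\leq\kappa(F)\leq2t$, and \eqref{eq:noether} reads $12\lambda(F)=t+\kappa(F)$. Thus
$$0\leq t\leq12\lambda(F)\leq3t,$$
which proves the inequalities. Their optimality is shown in Example \ref{ex:sharp}.

Suppose now that $g\geq2$, so that $e>0$, and that $t=0$. Then $\kappa(F)=0$, and hence $\deg\Xi=Z^2=u^*H\cdot Z=0$. The first equality shows that $X$ is a flat complete intersection. The other two show that $Z=0$. The inclusions \eqref{eq:chain} are then equalities, so the conductor of the normalization of $X$ is trivial at the generic points of $X_k$. Being Cohen--Macaulay, $X$ is normal. As $\omega_X$ is ample and $u^*\omega_X=\omega_0$, we get
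$$X=\operatorname{Proj}\bigoplus_iH^0(Y_0,\omega_{Y_0}^{\otimes i}),$$
which is the stable model. Stability is a condition on geometric fibers, so it holds over the original ring as well.

Conversely, if $X$ is stable, a node with local equation $xy=\pi^i$ contributes $i$ to $\delta(X)$ by (b). It contributes the same to $\dst(C)$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $c\geq2$, and let $k$ be algebraically closed of characteristic different from two. Choose forms $F_2,\dots,F_c$ in $x_0,\dots,x_{N-1}$ defining a smooth curve $D_0\subseteq\bb P^{N-1}_S$ of degree $d$. Choose a quadratic form $q$ in the same variables, transversal to the special fiber of $D_0$, and set
$$F_1=x_N^2-\pi^2q.$$
Then $X$ is flat, and $Y_0$ is the smooth double cover $y^2=q$ of $D_0$, mapped to $X$ by $x_N=\pi y$. In particular $\dst(C)=0$.

For $Y$ we can take the blow-up of the $2d$ ramification points of the special fiber. Near these points $Q=(y,\pi)\,\omega_0$. So $A$ is the exceptional divisor, with $A^2=-2d$ and $\omega_0\cdot A=0$. The Jacobian matrix of $F$ gives $M=\calo_J(2)$, where $J$ is defined by the ideal $\pi\cdot(y,\pi)$. Thus $J=Y_k+A$ and $Z=Y_k$, whence
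$$\kappa(F)=4de,\qquad\ch(M)=2\,u^*H\cdot J-\tfrac12J^2=5d.$$
Proposition \ref{prop:formula} and \eqref{eq:noether} now give
$$\ord\Delta(F)=2d(e+3),\qquad\lambda(F)=\frac{d(e+1)}2,\qquad\frac{\ord\Delta(F)}{\lambda(F)}=4+\frac8{e+1}.$$
For fixed $c$, every $e\geq0$ occurs, since linear equations are allowed. The ratio equals $12$ for $e=0$ and tends to $4$.
\end{example}

\begin{remark}
For ternary forms of degree $d$, the best constant independent of $d$ is $6$ instead of $4$. Here $M=\calo_J(d)$, and Proposition \ref{prop:formula} becomes
$$\bar\delta=\bar\kappa+2\,\omega_0\cdot A-A^2+3\,u^*H\cdot J .$$
By Lemma \ref{lem:residue} this is at least $\bar\kappa+\dst(C)$. As $\gamma=d^2-3d+3\geq e^2$, we get $t\geq\kappa(F)$, that is, $t\geq6\lambda(F)$. Multiplying a form with smooth reduction by $\pi$ gives $t=3(d-1)^2$ and $\lambda(F)=(d-1)(d-2)/2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:art}]
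We return to the original ring $R$. Let $R'$ be the ring of integers of the given extension, with spectrum $S'$, and let $Y_{\min}$ be the minimal regular model over $R$. Define $\beta$ by
$$\det H^0(Y_0,\omega_{Y_0})=\pi^\beta\det H^0(Y_{\min},\omega_{Y_{\min}})\otimes R'.$$
The trace $H^1(Y_{\min},\omega_{Y_{\min}})\to R$ is surjective, with kernel of some finite length $\ell$. Applying \eqref{eq:saito} to both $Y_{\min}$ and $Y_0$, we obtain
\begin{equation}\label{eq:artmin}
-\Art(C)=\dst(C)+12(\beta-\ell)-\kappa(Y_{\min})\leq\dst(C)+12\beta .
\end{equation}
Here $\kappa(Y_{\min})\geq0$ by Lemma \ref{lem:Z}, which does not require ampleness.

We claim that $\beta\leq\lambda(F)$. Take a regular model $Y'$ dominating both $Y_{\min}$ and $\overline C$. The morphism \eqref{eq:trace} exists globally for $Y'$, and maps $H^0(Y_{\min},\omega_{Y_{\min}})=H^0(Y',\omega_{Y'})$ to the hypercohomology group $\bb H^0(\bb P^N_S,\Kos(e))$. The only term of $\Kos(e)$ with higher cohomology is $\calo(-N-1)$, which contributes in total degree one. So this group is the degree $e$ part of $R[x_0,\dots,x_N]/(F)$. Every section of $\omega_{Y_{\min}}$ is therefore represented by a form of degree $e$ with coefficients in $R$, and the claim follows from Lemma \ref{lem:wedge}.

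Next, $\beta\leq g\ord\mathfrak d$. To see this, take a regular model $Y''$ over $R'$ dominating $Y_0$ and mapping to $Y_{\min}$. The latter map is a generically \'etale morphism of regular schemes. So sections of $\omega_{Y_{\min}/S}$ pull back to sections of $\omega_{Y''/S}=\omega_{Y''/S'}\otimes\mathfrak d^{-1}$. Hence $\mathfrak d\,H^0(Y_{\min},\omega_{Y_{\min}})\subseteq H^0(Y_0,\omega_{Y_0})$, and we take determinants.

By \eqref{eq:artmin}, the claim and Theorem \ref{thm:ci},
$$-\Art(C)\leq\dst(C)+4\lambda(F)+8\beta\leq\ord\Delta(F)+8\beta .$$
The first inequality of the corollary follows from $\beta\leq g\ord\mathfrak d$. The second follows from $4\beta\leq4\lambda(F)\leq\ord\Delta(F)-\dst(C)$.
\end{proof}

\appendix
\section{Discriminant of $c$ forms in $N+1$ variables}

Let $B$ now be the affine space over $\bb Z$ of tuples of forms of degrees $d_1,\dots,d_c$. The scheme $\Sigma$ is defined over $\bb Z$, and we define $\Delta$, up to sign, by $\divi\Delta=\varphi_*[\Sigma]$. Over $\bb Q$, biduality shows that $\varphi$ is birational onto its image when it is generically finite. So $\Delta$ is the usual primitive irreducible discriminant (cf. \cite{GKZ}, \cite{Benoist}, and \cite{ALS} for vector bundles over $\bb C$).

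\begin{TL}\label{lem:integral}
For every $R$, the polynomial $D$ of Theorem \ref{thm:dd} attached to $\bigoplus\calo(d_i)$ on $\bb P^N_S$ is the image of $\Delta$, up to $R^*$.
\end{TL}

\begin{proof}
The scheme $\Sigma$ is integral and flat over $\bb Z$, so $\Delta$ is non-zero modulo every prime. Proper push-forward commutes with specialization to $\bb F_p$ and with field extensions. Hence $\divi\Delta_K=\varphi_*[\Sigma_K]$. So $D$ and $\Delta$ are primitive over $R$ and proportional over $K$.
\end{proof}

From now on $N=c+1$ and $e\geq0$. We will use the following test family. Over $\bb C$, products of general linear forms define a nodal union of lines, which is singular because some $d_i\geq2$. Let $F^\dagger$ be a smoothing of these equations over $\bb C[[\pi]]$. It defines a flat nodal model with nef dualizing sheaf. The minimal desingularization is crepant and equal to $Y_0$, so by (b) and Theorem \ref{thm:dd},
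\begin{equation}\label{eq:test}
\lambda(F^\dagger)=\kappa(F^\dagger)=0,\qquad\ord\Delta(F^\dagger)=\dst>0 .
\end{equation}
In particular $\Delta$ is not constant, and the universal curve is smooth over $B^{\mathrm{sm}}=\{\Delta\neq0\}$.

\begin{TL}\label{lem:wedge}
If $G_1,\dots,G_g$ are forms of degree $e$ with coefficients in $R$, then the exterior product of the associated differentials on $C$ lies in $R\,\eta_F$.
\end{TL}

\begin{proof}
We may take the $G_i$ to be monomials. Let $B^\circ$ be the open set where the forms define a curve. Over $B^\circ$, the degree $e$ part of the Koszul complex resolves a vector bundle of rank $g$, whose determinant is generated by the universal section $\eta$. So $G_1\wedge\dots\wedge G_g/\eta$ is a regular function on $B^\circ$. By the test family, the complement of $B^\circ$ is a proper closed subset of the irreducible divisor $\Delta=0$. It has codimension at least two, so the function is a polynomial with integer coefficients.
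\end{proof}

Let $\rho(F,l_1,l_2)$ be the resultant of $F$ and two linear forms. Its divisor is the push-forward of the universal scheme $F=l_1=l_2=0$. We assume, as in Section 4, that $k$ is algebraically closed. For a given $F$ we choose general $l_1,l_2$ over $R$, so that they have no common zero on $\overline C$ and $l_1$ vanishes on no component of $Y_k$.

\begin{TL}\label{lem:res}
We have $\deg\Xi=\ord\rho(F,l_1,l_2)$. In particular $\deg\Xi\geq0$, with equality only if $X_k$ is a curve.
\end{TL}

\begin{proof}
Restrict the universal scheme $F=l_1=l_2=0$ by a refined Gysin map, as in the proof of Theorem \ref{thm:dd}. This shows that $\ord\rho$ is the degree of the intersection of $[X]^{\vir}$ with the pseudo-divisors of $l_1$ and $l_2$. The class $[\overline C]$ contributes nothing, and $\Xi$ contributes its degree. If $\dim X_k\geq2$, then $l_1$ and $l_2$ have a common zero on $X_k$, so $\rho$ is not a unit.
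\end{proof}

For a smooth proper family of geometrically connected curves, Deligne's isomorphism \cite{Deligne} identifies $(\det R\Gamma(\omega))^{\otimes12}$ with $\langle\omega,\omega\rangle$, compatibly with base change up to sign. For a regular model $Y$, Saito's theorem \cite[Theorem 1]{Saito} states that under this identification
\begin{equation}\label{eq:saito}
\big(\det R\Gamma(Y,\omega_Y)\big)^{\otimes12}=\pi^{\Art(Y)}\langle\omega_Y,\omega_Y\rangle .
\end{equation}
If $Y$ is semistable, then $-\Art(Y)$ is the number of nodes. For plane curves, the relation between this isomorphism and $\Delta$ is due to Deligne (see \cite[\S3]{Eriksson}). We adapt it to complete intersections and non-flat models.

\begin{Prop}\label{prop:noether}
Formula \eqref{eq:noether} holds.
\end{Prop}

\begin{proof}
Consider the product of $B^{\mathrm{sm}}$ with the affine space of pairs $(l_1,l_2)$. On it, the section $\langle l_1,l_2\rangle$ of $\langle\calo(1),\calo(1)\rangle$ has the same divisor as $\rho$. So $\theta=\langle l_1,l_2\rangle/\rho$ vanishes nowhere. It is therefore independent of $l_1$ and $l_2$, and generates $\langle\calo(1),\calo(1)\rangle$ on $B^{\mathrm{sm}}$.

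By adjunction, $\theta^{\otimes e^2}$ generates $\langle\omega,\omega\rangle$. The units on $B^{\mathrm{sm}}$ are, up to sign, the powers of $\Delta$. Hence Deligne's isomorphism takes the form
$$\eta^{\otimes12}=\pm\Delta^{-\mu}\,\theta^{\otimes e^2}$$
for an integer $\mu$ depending only on the degrees.

Now specialize to $F$. With our choice of $l_1$ and $l_2$, the section $\langle l_1,l_2\rangle$ generates the lattice $\langle u^*\calo(1),u^*\calo(1)\rangle$. By Lemma \ref{lem:res} this lattice is $\pi^{\deg\Xi}R\,\theta$, so that
$$\langle\omega_0,\omega_0\rangle=\pi^{\kappa(F)}R\,\theta^{\otimes e^2}.$$
Applying \eqref{eq:saito} to $Y_0$, we find
$$\mu\ord\Delta(F)=\dst(C)+12\lambda(F)-\kappa(F).$$
Finally, \eqref{eq:test} shows that $\mu=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} H. Abo, R. Lazarsfeld and G. G. Smith, \emph{Ramification and discriminants of vector bundles and a quick proof of Bogomolov's theorem}, arXiv:2204.10352.

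\bibitem{Benoist} O. Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem{BP} D. Beraldo and M. Pippi, \emph{Proof of the Deligne--Milnor conjecture}, arXiv:2410.02327.

\bibitem{Bloch} S. Bloch, \emph{Cycles on arithmetic schemes and Euler characteristics of curves}, Proc. Sympos. Pure Math. \textbf{46}, Part 2, Amer. Math. Soc., 1987.

\bibitem{BKSW} I. Bouw, A. Koutsianas, J. Sijsling and S. Wewers, \emph{Conductor and discriminant of Picard curves}, arXiv:1902.09624.

\bibitem{CTT} A. Cohen, M. Temkin and D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. \textbf{303} (2016).

\bibitem{Deligne} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67}, Amer. Math. Soc., 1987.

\bibitem{Enokizono} M. Enokizono, \emph{Durfee-type inequality for complete intersection surface singularities}, Duke Math. J. \textbf{170} (2021), arXiv:1805.04999.

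\bibitem{Eriksson} D. Eriksson, \emph{Discriminants and Artin conductors}, arXiv:1106.3096.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{KS} K. Kato and T. Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES \textbf{100} (2004).

\bibitem{KN} J. Koll\'ar and A. N\'emethi, \emph{Durfee's conjecture on the signature of smoothings of surface singularities}, with an appendix by T. de Fernex, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 787--798.

\bibitem{Liu-conductor} Q. Liu, \emph{Conducteur et discriminant minimal de courbes de genre 2}, Compositio Math. \textbf{94} (1994).

\bibitem{Liu-stable} Q. Liu, \emph{Stable reduction of finite covers of curves}, Compos. Math. \textbf{142} (2006).

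\bibitem{OS} A. Obus and P. Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, arXiv:1910.02589.

\bibitem{OSS} A. Obus, P. Srinivasan and C. Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553; Part II by C. Stewart, arXiv:2609.20585.

\bibitem{Ogg} A. P. Ogg, \emph{Elliptic curves and wild ramification}, Amer. J. Math. \textbf{89} (1967).

\bibitem{PS} B. Poonen and M. Stoll, \emph{The valuation of the discriminant of a hypersurface}, arXiv:2510.14434.

\bibitem{Saito} T. Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988).

\end{thebibliography}

\end{document}
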